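# Finite Deterministic Control for Multiple Objectives in CTMDPs and Markov Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that multiple objectives in continuous-time Markov decision processes can always be met by finite deterministic control. Every vector of time-bounded reachability probabilities and expected rewards that some randomised, history-dependent scheduler achieves is achieved *exactly* by a scheduler that follows finitely many positional strategies and changes between them at fixed times. The number of changes has an explicit bound, linear in the number of objectives and in the time bound. In particular, Miller's theorem of 1968 on piecewise constant optimal policies remains true under constraints. The result extends to unbounded objectives and to Markov automata, where only the decisions at time 0 may need randomisation. Finally, we show that exact multi-objective model checking of these models is decidable, subject to Schanuel's conjecture.

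## 1 Introduction

```
            a: rate 1, cost 1 per time unit
   --> (A) ---------------------------------> ((G))
            b: no transition, no cost
```

*Fig. 1. Under every scheduler, the probability of reaching G by time 1 equals the expected cost. A budget of 1/2 can be used up by tossing a coin between 'always a' and 'always b'. It can also be used up without a coin, by playing a until time log 2 and b afterwards.*

Continuous-time Markov decision processes (CTMDPs) and Markov automata describe systems in which a controller acts between random delays. They are standard models in reliability engineering and stochastic scheduling. A controller for such a system is rarely judged by one number: it has to meet a deadline with high probability, keep the risk of failure low, and stay within a budget.

For a single objective, the structure of optimal control is well understood. Miller [10] proved that finite-horizon problems have deterministic optimal policies that are piecewise constant in time. Rabe and Schewe [12] established such *finite* optimal control for time-bounded reachability against history-dependent schedulers, and extended it to games and to models with instantaneous transitions. Majumdar, Salamati and Soudjani [9] used this structure to decide time-bounded reachability, subject to Schanuel's conjecture.

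Much less is known for several objectives. For a finite horizon and $N$ constraints, Guo, Huang and Zhang [5] obtain an optimal policy that mixes $N+1$ deterministic Markov policies. Their policy is randomised, and its components are only known to be measurable in time. For Markov automata, Quatmann, Junges and Katoen [13] approximate the achievable set by discretising time, which does not decide queries on its boundary.

Randomisation has been removed in other settings. Feinberg [2] replaces it, in discounted problems, by switching actions according to the time since the last jump. Feinberg and Piunovskiy [4] obtain measurable deterministic policies for discrete-time models without atoms. To our knowledge, it has remained open whether finite deterministic control exists for several time-bounded objectives, and whether achievability can be decided exactly.

Optimising weighted sums does not answer the first question. A constrained optimum may lie inside a flat face of the achievable set, and a weighted sum cannot distinguish the points of such a face. In Figure 1, the clock can stand in for the coin. We prove that this is always so, although all locations have to share the same clock.

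**Contributions.** We make three contributions. First, we show that every achievable vector of a CTMDP with $k$ time-bounded objectives is achieved by a sequence of at most $(k+1)B$ positional strategies. Here $B$ is an explicit bound for a single objective that does not depend on the rewards. The factor $k+1$ cannot be improved.

Second, we extend this result to unbounded reachability, to finite total rewards, and to Markov automata.

Third, we reduce exact achievability to the existential theory of the reals with restricted exponential and trigonometric functions. The reduction is unconditional. Decidability then rests on the same hypothesis as the single-objective result of [9].

Our proofs combine a counting argument with convex geometry. Uniform bounds on the number of switches are known for piecewise analytic and piecewise affine differential equations [15, 16]. We need explicit constants, and give a direct proof. The idea of reaching a non-extreme point by concatenating extremal controls goes back to Olech [11], who treats linear systems with additive control. In a CTMDP, the control multiplies the state, and the main work is to show that a concatenation stays in the right face.

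**Structure of the Paper.** We begin with the classical case of time-bounded objectives in CTMDPs, and generalise afterwards. Section 3 provides the bound for one objective, and Section 4 the main theorem. Sections 5 and 6 add unbounded objectives and instantaneous transitions. Section 7 treats decidability, and Section 8 shows where the results end.

## 2 Preliminaries

A CTMDP with $k$ objectives consists of

- a set $L$ of $n$ locations, a finite non-empty set $\mathit{Act}(l)$ of actions for each $l\in L$, and an initial distribution $\nu$;
- a time bound $T>0$, divided into $h$ *phases* by $0=T_0<\dots<T_h=T$; and
- for each phase, transition rates $\mathbf R(l,a,l')\ge 0$ and reward rates $c(l,a)\in\mathbb R^k$.

We suppress the phase in our notation. We fix $\lambda>0$ such that $\sum_{l'}\mathbf R(l,a,l')\le\lambda$ always holds, and write
$$m=\sum_{l}\big(|\mathit{Act}(l)|-1\big),\qquad q(l,a)=\sum_{l'}\mathbf R(l,a,l')\,(\mathbf e_{l'}-\mathbf e_l),$$
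where $\mathbf e_l$ is a unit row vector. Throughout, $\|\cdot\|$ is the maximum norm or the matrix norm it induces.

**Schedulers.** A *scheduler* measurably maps the timed history, the current time, and possibly a random seed to a distribution over the actions of the current location. It may thus revise its decision while it waits. It defines a jump process $X_t$, whose rates and reward rates are the corresponding averages [6]. Its *outcome* is the expected reward vector accumulated up to time $T$.

A scheduler is *timed positional* (TP) if it depends only on the location and the time. A *positional strategy* $d$ selects one action $d(l)$ in each location. An *$N$-piece scheduler* is given by times $0=t_0\le\dots\le t_N=T$ and positional strategies $d_1,\dots,d_N$, and plays $d_i$ on $[t_{i-1},t_i)$. Such schedulers are deterministic and timed positional. We use the same terms for schedulers that start at a later time.

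**Objectives.** Expected rewards up to any of the deadlines $T_j$ are outcomes by definition. Up to the constant $\nu(G)$, so is the probability of being in a set $G$ at time $T_j$: use the reward rate $\sum_{l'\in G}q(l,a)_{l'}$ until $T_j$.

For the probability of *visiting* $G$ during $[T_i,T_j]$, we add a flag to the locations. The flag is set by every transition that starts in $G$ during this window. The event is then that, at time $T_j$, the flag is set or the location is in $G$. Positional strategies see these flags. No flag is needed for an absorbing goal region.

**Configurations.** For a scheduler $\mathcal S$, let $x_l(t)=\Pr(X_t=l)$, and let $z(t)$ be the expected reward up to time $t$. Let $u_{l,a}(t)$ be the expectation of $\mathbf 1_{X_t=l}$ times the probability that $\mathcal S$ assigns to $a$ at time $t$. As the rates are bounded, $x$ and $z$ are Lipschitz continuous and satisfy, almost everywhere, the forward equations
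$$u_{l,a}\ge0,\qquad \sum_a u_{l,a}=x_l,\qquad \dot x=\sum_{l,a}u_{l,a}\,q(l,a),\qquad \dot z=\sum_{l,a}u_{l,a}\,c(l,a).\tag{1}$$
We call the row vector $y=(x,z)$ a *configuration*. For a TP scheduler, (1) is a linear differential equation in $y$. We write $yU_{\mathcal S}(s,t)$ for its solution at time $t$ when it starts in $y$ at time $s$. We let
$$\mathit{Out}(s,y)=\{\text{the $z$-part of } yU_{\mathcal S}(s,T)\mid \mathcal S\text{ is TP}\},$$
and say that $\mathcal S$ *reaches* the respective point from $(s,y)$. The following lemma is standard (cf. [3, 5]).

**Lemma 1.** *(a) Every solution $y(\cdot)$ of (1) is the trajectory of a TP scheduler. In particular, the set of all outcomes is $\mathit{Out}:=\mathit{Out}(0,(\nu,0))$.*

*(b) For TP schedulers $\mathcal S,\mathcal S'$, a start $(s,y)$, and $\delta\in[0,1]$, there is a TP scheduler whose trajectory from $(s,y)$ is $(1-\delta)\,yU_{\mathcal S}(s,\cdot)+\delta\,yU_{\mathcal S'}(s,\cdot)$.*

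*Proof.* For (a), play $a$ in $l$ with probability $u_{l,a}(t)/x_l(t)$, and play a fixed action if $x_l(t)=0$. Then $y(\cdot)$ solves the linear equation of this scheduler, whose solution is unique. Part (b) follows, because convex combinations of solutions of (1) are solutions. ∎

**Convex Sets.** A *face* of a compact convex set $K\subseteq\mathbb R^k$ is a convex subset $F$ that contains both ends of every segment of $K$ whose relative interior meets $F$. A point is *exposed* if it is the only maximiser of a linear function on $K$. We use the following facts [14, §§17–18].

- Every $p\in K$ lies in the relative interior of the smallest face that contains it.
- Faces are compact, and their extreme points are extreme in $K$.
- Every point of $K$ is a convex combination of at most $k+1$ extreme points.
- Every extreme point is a limit of exposed points (Straszewicz's theorem).

## 3 Uniform Control for a Single Objective

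In this section, we maximise a weighted sum $w\cdot z(T)$. We need a bound on the number of pieces that holds for all $w\in\mathbb R^k$ at once, because we will later take limits of weights.

An optimal scheduler compares the gains of competing actions. Each time we find an interval on which one comparison has a fixed sign, we can discard an action there. The difficulty is that the comparisons influence each other through the maximum in the Bellman equation, and are therefore not smooth. This influence is, however, no larger than the comparisons themselves, and the following lemma shows that it is harmless.

For $\theta>0$, call a vector function $\Phi$ *$\theta$-led* on an interval if one fixed coordinate $\varphi$ of $\Phi$ or of $-\Phi$ satisfies $\varphi\ge\theta\|\Phi\|$ on the whole interval.

**Lemma 2.** *Let $n\ge1$ and $\eta=12^{-n}$, and let $J$ be a compact interval of length at most $1/5$. Let $\psi_0,\dots,\psi_n:J\to\mathbb R^\mu$ be continuously differentiable, with*
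$$\|\dot\psi_i-\psi_{i+1}\|\le2\eta\|\psi_0\|\quad(0\le i<n),\qquad \|\dot\psi_n\|\le2\max_{i\le n}\|\psi_i\|$$
*on $J$. Then $J$ can be cut into at most $3^n$ compact intervals, on each of which $\psi_0$ is $\eta/3$-led.*

*Proof Idea.* The full vector $(\psi_0,\dots,\psi_n)$ changes so slowly that its largest coordinate leads it. We then drop the last block, $n$ times in a row. If the leading coordinate is dropped, the corresponding coordinate of the preceding block is monotone, and it takes over the lead except near its zero. This cuts an interval into at most three parts. The complete proof is in Appendix A.

We put
$$B=\lceil h+15\cdot12^n\lambda T\rceil\cdot3^{nm}.$$

**Theorem 1.** *For every $w\in\mathbb R^k$, there is a $B$-piece scheduler $\mathcal S_w$ that, from every start $(s,y)$, reaches a maximiser of $p\mapsto w\cdot p$ on $\mathit{Out}(s,y)$.*

*Proof.* Let $f:[0,T]\to\mathbb R^L$ be the continuous solution of the Bellman equation
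$$-\dot f_l=\max_{a\in\mathit{Act}(l)}\big(q(l,a)f+w\cdot c(l,a)\big),\qquad f(T)=0.\tag{2}$$
It exists because the right-hand side is Lipschitz continuous in each phase. By (1), the function $xf+w\cdot z$ is non-increasing under every scheduler. It is constant under a scheduler that always plays maximising actions in (2). Such a scheduler is therefore optimal from every start, and it remains to find one with $B$ pieces.

*Normalisation.* Fix a phase with end $T_j$, and let $\eta=12^{-n}$. Choose $\kappa>0$ with $|w\cdot c(l,a)|\le\kappa\lambda$ for all $l$ and $a$. We use the reversed time $\tau=3\lambda(T_j-t)/\eta$, the column vector $v=(f,\kappa)\in\mathbb R^{n+1}$, and the rows
$$b(l,a)=\frac{\eta}{3\lambda}\Big(q(l,a),\ \frac{w\cdot c(l,a)}{\kappa}\Big).$$
Each row has absolute sum at most $\eta$. Equation (2) becomes $\dot v_l=\max_a b(l,a)v$, and the last coordinate of $v$ is constant.

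We cut the phase into *blocks* of $\tau$-length at most $1/5$. Over all phases, at most $h+15\cdot12^n\lambda T$ blocks are needed.

*Discarding an action.* Say that a compact subinterval $J$ of a block has *rank* $\mu$ if there are non-empty sets $\mathit{Act}'(l)\subseteq\mathit{Act}(l)$ with $\sum_l(|\mathit{Act}'(l)|-1)=\mu$ such that, at every time in $J$, each $\mathit{Act}'(l)$ contains a maximising action. Blocks have rank $m$. On an interval of rank $0$, one positional strategy is maximising throughout. It thus suffices to cut an interval $J$ of rank $\mu\ge1$ into at most $3^n$ intervals of rank $\mu-1$.

Pick $d(l)\in\mathit{Act}'(l)$ for all $l$. Let $W$ be the square matrix with the rows $b(l,d(l))$ and a final zero row. Let $\Delta$ be the matrix with the $\mu$ rows $b(l,a)-b(l,d(l))$ for $a\in\mathit{Act}'(l)\setminus\{d(l)\}$. Then $\|W\|\le\eta$ and $\|\Delta\|\le2\eta$. On $J$, we have
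$$\dot v=Wv+\varepsilon\qquad\text{with}\qquad\|\varepsilon\|\le\|\Delta v\|,$$
because every coordinate of $\varepsilon$ is $0$ or a coordinate of $\Delta v$.

Put $\psi_i=\Delta W^iv$ for $0\le i\le n+1$. Then
$$\|\dot\psi_i-\psi_{i+1}\|=\|\Delta W^i\varepsilon\|\le2\eta\|\psi_0\|\qquad(0\le i\le n).$$
The eigenvalues of $W$ have modulus at most $\eta$. By the Cayley–Hamilton theorem, $W^{n+1}=\sum_{i\le n}\alpha_iW^i$ with $\sum_i|\alpha_i|\le(1+\eta)^{n+1}-1\le1$. Hence $\|\psi_{n+1}\|\le\max_{i\le n}\|\psi_i\|$, and Lemma 2 applies.

On each of the resulting intervals, some coordinate $\big(b(l,a)-b(l,d(l))\big)v$ of $\psi_0$ is non-negative throughout or non-positive throughout. In the first case we remove $d(l)$ from $\mathit{Act}'(l)$, and in the second case we remove $a$. This gives rank $\mu-1$. ∎

The count does not depend on the terminal value $f(T)$, and each piece that we have constructed lies within one phase.

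## 4 Finite Control for Multiple Objectives

We now pass from weighted sums to arbitrary outcomes. The proofs in this section work for every number $B$ for which Theorem 1 holds. The schedulers they construct use only positional strategies that occur in the schedulers $\mathcal S_w$.

We start with the extreme outcomes, where the uniformity of $B$ is used.

**Lemma 3.** *Every set $\mathit{Out}(s,y)$ is compact and convex, and each of its extreme points is reached by a $B$-piece scheduler.*

*Proof.* The set is bounded, and it is convex by Lemma 1(b). Let $K$ be its closure. Let $E$ be the set of points reached by $B$-piece schedulers that are built from the strategies occurring in the $\mathcal S_w$. There are finitely many sequences of $B$ strategies, and for each of them the outcome depends continuously on the switching times. So $E$ is compact.

If a point of $K$ is exposed by $w$, it is the point reached by $\mathcal S_w$, and belongs to $E$. By Straszewicz's theorem, $E$ contains all extreme points of $K$. Thus $K=\operatorname{conv}E\subseteq\mathit{Out}(s,y)$. ∎

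To reach a point $p$ that is not extreme, we head for an extreme point of its face, and keep going for as long as $p$ remains reachable. At the last such moment, the face of $p$ has lost a dimension.

**Theorem 2.** *Let $p\in\mathit{Out}(s,y)$, and let $r$ be the dimension of the smallest face of $\mathit{Out}(s,y)$ that contains $p$. Then $p$ is reached from $(s,y)$ by an $(r+1)B$-piece scheduler.*

*Proof.* We use induction on $r$, for all starts simultaneously. Lemma 3 covers $r=0$.

Let $r\ge1$, and let $F$ be the smallest face. Choose an extreme point $e$ of $F$, so that $e\ne p$. By Lemma 3, some $B$-piece scheduler $\mathcal E$ reaches $e$. Put
$$y(t)=yU_{\mathcal E}(s,t),\qquad K_t=\mathit{Out}(t,y(t)).$$
The sets $K_t$ are compact and convex, decrease with $t$, and contain $e$. Moreover, $p\in K_s$ and $K_T=\{e\}$.

*The last moment.* Let $t^*=\sup\{t\mid p\in K_t\}$. Configurations move at bounded speed, and the expected future reward from every location is bounded. Changing a TP scheduler on an interval of length $\epsilon$ therefore changes its outcome by $O(\epsilon)$, uniformly in the scheduler.

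For $s\le t<t^*$, take a scheduler that reaches $p$ from $(t,y(t))$, and replace it by $\mathcal E$ on $[t,t^*)$. This shows that $p$ has distance $O(t^*-t)$ from $K_{t^*}$. As $K_{t^*}$ is closed, $p\in K_{t^*}$. In particular, $t^*<T$.

Let $F^*$ be the smallest face of $K_{t^*}$ that contains $p$. As $F\cap K_{t^*}$ is a face of $K_{t^*}$, we have $F^*\subseteq F$. We claim that $\dim F^*<r$. The theorem follows from this claim: we play $\mathcal E$ until $t^*$, and continue with the at most $rB$ pieces provided by the induction hypothesis.

*The dimension drops.* Suppose that $\dim F^*=r$. Then there is an $r$-dimensional simplex with vertices $p_0,\dots,p_r\in F^*$ that has $p$ in its relative interior. Its affine hull is that of $F$. The point $p$ remains in the relative interior if we move the vertices slightly *within $F$*. In particular, it does so for the vertices
$$\tilde p_i=(1-\delta)p_i+\delta e\in F,$$
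where $\delta\in(0,1)$ is sufficiently small.

Let $\mathcal S_i$ reach $p_i$ from $(t^*,y(t^*))$, with trajectory $y_i(\cdot)$. By Lemma 1(b), there is a TP scheduler $\tilde{\mathcal S}_i$ whose trajectory from this start is $(1-\delta)y_i(\cdot)+\delta y(\cdot)$. It reaches $\tilde p_i$.

For $t\ge t^*$, let $g_i(t)$ and $p_i(t)$ be the points that $\tilde{\mathcal S}_i$ reaches from $(t,y_i(t))$ and from $(t,y(t))$, respectively. The dynamics of $\tilde{\mathcal S}_i$ are linear in the configuration, so
$$\tilde p_i=(1-\delta)\,g_i(t)+\delta\,p_i(t).$$
Both $g_i(t)$ and $p_i(t)$ belong to $K_s$, because they are reached from $(s,y)$ by concatenations of TP schedulers. Since $\tilde p_i$ lies in the face $F$ of $K_s$, we conclude that $p_i(t)\in F$.

By definition, $p_i(t)\in K_t$. Furthermore, $p_i(t)$ is continuous in $t$, and $p_i(t^*)=\tilde p_i$. For $t$ slightly greater than $t^*$, we therefore obtain
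$$p\in\operatorname{conv}\{p_0(t),\dots,p_r(t)\}\subseteq K_t.$$
This contradicts the definition of $t^*$. ∎

Together with Lemma 1(a), this gives the result for CTMDPs.

**Corollary 1.** *For every scheduler of a CTMDP with $k$ objectives, there is a $(k+1)B$-piece scheduler with the same outcome. The problem of optimising one objective subject to non-strict bounds on the other $k-1$ has, if it is feasible, an optimal $kB$-piece scheduler.*

*Proof.* Faces have dimension at most $k$. A constrained optimum exists by compactness. It is not an interior point of $\mathit{Out}$ in $\mathbb R^k$, so it lies in a face of dimension at most $k-1$. ∎

As we reproduce the complete outcome, finite deterministic control is also optimal for every continuous function of the objectives. Examples are the minimum of several reachability probabilities, and mean–variance criteria for a terminal reward.

## 5 Unbounded Objectives

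We now append a further phase $[T,\infty)$, with its own rates and with *non-negative* reward rates. We assume that every positional strategy earns a finite expected reward in this phase, from every location. Outcomes include this reward, and the last piece of a scheduler lasts forever.

This covers expected rewards until a goal is reached, provided they are finite. It also covers reachability in a window $[T_i,\infty)$. For the latter, we count the runs that are flagged or in $G$ at time $T$ as before. After $T$, we use the rate of entering $G$ as the reward rate of the unflagged locations outside $G$.

**Lemma 4.** *The expected rewards that TP schedulers earn in the unbounded phase are uniformly bounded. For every $w\in\mathbb R^k$, one positional strategy maximises their $w$-weighted sum from all locations.*

*Proof.* For $\alpha>0$, the equation $\alpha f_l=\max_a\big(q(l,a)f+w\cdot c(l,a)\big)$ has a solution. Indeed, it is the fixed point equation of the contraction
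$$f\mapsto\Big(\max_a\frac{(\lambda\mathbf e_l+q(l,a))f+w\cdot c(l,a)}{\alpha+\lambda}\Big)_{l\in L}.$$
Let $d_\alpha$ select maximising actions. By (1), every scheduler satisfies $\frac{d}{dt}(e^{-\alpha t}xf)+e^{-\alpha t}\,w\cdot\dot z\le0$, with equality for $d_\alpha$. So $d_\alpha$ maximises the $\alpha$-discounted weighted reward from all locations.

For $w=(1,\dots,1)$, the discounted reward of any scheduler is thus at most the total reward of some $d_\alpha$. There are only finitely many positional strategies, and monotone convergence for $\alpha\to0$ gives the uniform bound.

For general $w$, some strategy equals $d_\alpha$ along a sequence $\alpha\to0$. It is optimal without discounting, by dominated convergence. ∎

**Theorem 3.** *With an unbounded phase, every outcome is the outcome of a $(k+1)(B+1)$-piece scheduler.*

*Proof.* In (2), we replace the terminal value $0$ by the optimal value from Lemma 4. Then Theorem 1 holds for schedulers that have $B$ pieces before $T$ and play one positional strategy from $T$ on. The points reached by such schedulers form a compact set, so Lemma 3 holds for them as well.

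In the proof of Theorem 2, the future rewards are still bounded, and they depend continuously on the starting time. The only other use of the time bound was to leave room after $t^*$, and we now have to show that $t^*<\infty$.

To this end, we choose the extreme point $e$ so that it maximises the sum of the coordinates on $F$. Suppose that $p\in K_t$ for all $t$. As the rewards after $T$ are non-negative, $p\ge z(t)$ holds coordinatewise for all large $t$, where $z(t)$ is the reward part of $y(t)$. Since $z(t)\to e$, we get $p\ge e$. By the choice of $e$, this forces $p=e$, a contradiction. ∎

## 6 Discrete Locations and Markov Automata

Following [12], we add *discrete* locations, which take no time. An action $a$ of a discrete location $l$ has a successor distribution and a reward vector. Both may depend on the phase, and the reward is non-negative in the unbounded phase. Timed transitions may lead to discrete locations, and $\nu$ may put mass on them.

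We write $L_c$ for the set of the other, *continuous*, locations, and now let $n=|L_c|$. To exclude Zeno behaviour, we assume that every positional strategy almost surely leads from every discrete location to $L_c$, in each phase.

Markov automata are the models in which continuous locations have only one action. Our encodings of objectives carry over, with expected increments in place of rates for the discrete steps. Schedulers that must fix their action on entering a location are covered too: as in [12], one puts a discrete location that makes this choice in front of each continuous one.

We pool each timed transition with the discrete steps that follow it, again as in [12]. Let $\Gamma$ be the set of positional strategies on the discrete locations. For $g\in\Gamma$, let $H_g(l)$ be the distribution of the first continuous location reached from $l$, and let $\rho_g(l)$ be the expected reward earned on the way. For $l\in L_c$, these are $\mathbf e_l$ and $0$.

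The *pooled CTMDP* has the locations $L_c$, the actions $(a,g)\in\mathit{Act}(l)\times\Gamma$, and
$$\hat{\mathbf R}(l,(a,g),\cdot)=\sum_{l'}\mathbf R(l,a,l')H_g(l'),\qquad \hat c(l,(a,g))=c(l,a)+\sum_{l'}\mathbf R(l,a,l')\rho_g(l').$$
Let $\hat B$ be its bound from Section 3. This bound is at most doubly exponential in the number of locations and actions of the original model.

**Theorem 4.** *In a model with discrete locations, every outcome is the outcome of a scheduler of the following form. At time $0$, it draws a strategy $g\in\Gamma$ at random and follows it to a continuous location. From then on, it follows a $(k+1)(\hat B+1)$-piece scheduler that does not depend on the draw. If $\nu$ is concentrated on $L_c$, no draw is needed.*

*Proof.* We use a standard fact on stochastic shortest path problems in which all positional strategies terminate [1]. The expected number of steps is bounded over all strategies, and the following holds.

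> (∗) For all $f\in\mathbb R^{L_c}$ and $w\in\mathbb R^k$, one strategy $g\in\Gamma$ maximises the expected $w$-weighted reward plus the payoff $f$ at the exit. It does so from all discrete locations simultaneously, and among all randomised history-dependent strategies.

*From the model to the pooled CTMDP.* Give the starting locations non-negative weights $\beta$, and pass through the discrete locations with an arbitrary strategy. The weighted pair of exit distribution and expected reward lies in the convex hull of the pairs $(\beta H_g,\beta\rho_g)$, $g\in\Gamma$. Otherwise, a separating functional $(f,w)$ would contradict (∗).

Consider any scheduler. Taking $\beta=\nu$ shows that its configuration $y_0$ after the steps at time $0$ is a convex combination of the configurations $(\nu H_g,\nu\rho_g)$. Now take $\beta=\mathbf R(l,a,\cdot)$. After any history ending in $l\in L_c$, playing $a$ has the same effect on $\dot x$ and $\dot z$ as some convex combination of the pooled actions $(a,g)$. The coefficients can be chosen measurably, for example with least Euclidean norm.

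Taking expectations, the trajectory solves (1) for the pooled CTMDP. By Lemma 1(a), the outcome lies in the pooled set $\mathit{Out}(0,y_0)$.

*From the pooled CTMDP to the model.* Call a positional strategy of the pooled CTMDP *coherent* if it uses the same $g$ in all locations. These are exactly the positional strategies of the original model. We show that the schedulers $\mathcal S_w$ can be built from coherent strategies, using the identity theorem as in [12].

Consider a piece of positive length from the proof of Theorem 1. On this piece, $f$ solves a linear differential equation with constant coefficients, so it is the restriction of an entire function. By (∗), at each time in the piece, some coherent strategy attains all maxima in (2). Hence, one coherent strategy $d$ does so at infinitely many times. The analytic functions
$$\dot f_l+\hat q(l,d(l))f+w\cdot\hat c(l,d(l))$$
then have infinitely many zeros in a compact interval, and vanish identically. So $d$ is maximising on the whole piece.

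By (∗), the strategies $d_\alpha$ of Lemma 4 can be chosen coherent as well. That proof needs finite rewards only for these strategies.

Theorems 2 and 3 now reach the given outcome from $y_0$ with coherent pieces. Drawing $g$ according to the coefficients of $y_0$ completes the scheduler. ∎

The initial draw cannot be avoided. If a discrete initial location offers a choice between two absorbing goals, reaching each with probability $1/2$ requires a coin.

## 7 Exact Model Checking

The *achievability problem* takes a model as in Section 6, with rational data, and a set $\Theta\subseteq\mathbb R^k$ given by a Boolean combination of polynomial inequalities with rational coefficients. It asks whether some scheduler has its outcome in $\Theta$. This includes the threshold queries of [13], provided that the expected rewards are finite as in Section 5.

Let $\mathbb R_{\mathrm{res}}$ be the ordered field of real numbers, expanded by the restrictions of $\exp$, $\sin$ and $\cos$ to $[0,1]$.

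**Theorem 5.** *From a model, one can compute an existential formula that defines its set of outcomes in $\mathbb R_{\mathrm{res}}$. Consequently, achievability reduces to the existential theory of $\mathbb R_{\mathrm{res}}$.*

*Proof.* Let $E$ be the set of outcomes of the deterministic schedulers that play some $g\in\Gamma$ at time $0$, have $\hat B$ pieces in each bounded phase, and play one positional strategy in the unbounded phase, if there is one.

By the proof of Theorem 4, every outcome lies in some pooled set $\mathit{Out}(0,y_0)$. By Lemma 3 and its extension in Section 5, the extreme points of this set are reached from $y_0$ with coherent pieces of this form. By linearity in $y_0$, they lie in $\operatorname{conv}E$. Conversely, a random seed realises every point of $\operatorname{conv}E$. So the outcomes are exactly the convex combinations of $k+1$ points of $E$, and it suffices to define $E$.

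We take a disjunction over the finitely many choices of strategies. For each of them, we quantify over durations $\tau_i\ge0$ that add up to the respective phase lengths. The configuration at time $T$ is
$$(\nu H_g,\nu\rho_g)\,e^{\tau_1A_1}\cdots e^{\tau_NA_N},\qquad N=h\hat B,$$
for computable rational matrices $A_i$. The unbounded phase adds $x(T)V$ to the reward, where the matrix $V$ of total rewards of a fixed Markov chain is rational and computable.

By the Jordan normal form, the entries of $e^{\tau A_i}$ are polynomials in $\tau$ and in terms $e^{\alpha\tau}$, $\cos\omega\tau$ and $\sin\omega\tau$. The coefficients and the numbers $\alpha,\omega$ are computable real algebraic numbers. As $\tau\le T$, dividing the arguments by a large integer moves them into $[-1,1]$. Powers, reciprocals and the addition formulas then express these terms by the restricted functions. ∎

Schanuel's conjecture states that, for complex numbers $a_1,\dots,a_j$ that are linearly independent over $\mathbb Q$, the field $\mathbb Q(a_1,\dots,a_j,e^{a_1},\dots,e^{a_j})$ has transcendence degree at least $j$. By a result of Macintyre and Wilkie [7, 8], it implies that the first-order theory of $\mathbb R_{\mathrm{res}}$ is decidable. We use this result as stated in [9], whose authors point out that a complete proof had not been published. Nothing before the next corollary depends on it.

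**Corollary 2.** *If the theory of $\mathbb R_{\mathrm{res}}$ is decidable, and hence subject to Schanuel's conjecture, achievability is decidable for CTMDPs and Markov automata. So is the question whether a given rational vector is Pareto optimal.*

An unconditional procedure would solve another open problem. By [9], deciding whether an exponential polynomial changes sign in a bounded interval reduces to deciding whether some positional strategy is optimal for time-bounded reachability. The latter reduces to achievability. For each strategy $d$ and starting location, place the Markov chain induced by $d$ next to the CTMDP, split the initial mass equally, and ask whether the CTMDP can reach its goal with higher probability than the chain.

## 8 Variations

We close with three examples, all with $T=1$, that mark the limits of the results.

*The Number of Objectives.* Take $k$ disjoint copies of Figure 1, with equal initial mass, and let the $i$-th objective be to reach the $i$-th goal. Every weighted sum has a positional optimum, so Theorem 1 holds with $B=1$. The outcomes form a $k$-dimensional box. The outcomes of $k$-piece schedulers form finitely many Lipschitz images of $(k-1)$-dimensional simplices, and hence a null set. Almost every outcome therefore needs the $k+1$ pieces of Theorem 2.

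*Constraints at All Times.* Take two locations $l_0$ and $l_1$. The process moves from $l_1$ to $l_0$ at rate $1$. In $l_0$, it moves to $l_1$ at rate $1$ under action $a$, and stays under action $b$. Let $x(t)=\Pr(X_t=l_1)$ and $x(0)=1/4$. We maximise $\int_0^1x(t)\,dt$ subject to $x(t)\le1/4$ for *all* $t$.

Playing $a$ with probability $1/3$ keeps $x$ constant, so the optimal schedulers are those with $x\equiv1/4$. Under a deterministic TP scheduler, this would require $\dot x\in\{1/2,-1/4\}$ almost everywhere, which is impossible. Corollary 1 thus fails for infinitely many constraints.

*Games.* Finite deterministic control survives the addition of an opponent when there is one objective [12], but not when there are two. Let an opponent own the initial location and choose between moving to $l$ and moving to $l'$, each at rate $1$. In $l$, the controller chooses between moving to $G_1$ and moving to $G_2$, each at rate $1$. From $l'$, the process moves to each goal at rate $1/2$.

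Some goal is reached in time with probability $\gamma=1-2/e$, whatever the players do. By randomising uniformly, the controller guarantees $\gamma/2$ for both goals.

Now encode a deterministic TP strategy by $\xi(t)=\pm1$. On entering $l$ at time $t$, the two goal probabilities differ by
$$\int_t^1e^{-(s-t)}\xi(s)\,ds.$$
This continuous function is not identically zero, so it has a strict sign on some interval. The opponent chooses $l$ exactly during this interval, and thereby pushes one of the two probabilities below $\gamma/2$.

## Appendix A: Proof of Lemma 2

We write $\Psi_i=(\psi_0,\dots,\psi_i)$ and $\theta_i=12^{i-n}/3$. As $2\eta\le1$, the assumptions give
$$\|\dot\Psi_n\|\le2\|\Psi_n\|,\qquad \|\dot\Psi_i\|\le2\|\Psi_{i+1}\|\quad(i<n).\tag{3}$$
We show, by downward induction on $i$, that $J$ can be cut into at most $3^{n-i}$ compact intervals on each of which $\Psi_i$ is $\theta_i$-led. The case $i=0$ is the lemma.

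We use the following observation twice.

> (†) If $\|\Phi(t)-\Phi(t_0)\|\le\frac12\|\Phi(t_0)\|$ on an interval, then $\Phi$ is $1/3$-led on it.

Indeed, a coordinate of largest modulus at $t_0$, taken with its sign, stays at least $\frac12\|\Phi(t_0)\|$, while the norm stays at most $\frac32\|\Phi(t_0)\|$.

**Basis.** Fix $t_0\in J$. By (3) and Grönwall's inequality,
$$\|\Psi_n(t)-\Psi_n(t_0)\|\le(e^{2/5}-1)\|\Psi_n(t_0)\|\le\tfrac12\|\Psi_n(t_0)\|$$
on $J$. So $\Psi_n$ is $1/3$-led on $J$ by (†).

**Step.** Let $0\le i<n$, and let $\Psi_{i+1}$ be $\theta$-led on a compact interval $I$, where $\theta=\theta_{i+1}$. Note that $4\eta\le\theta\le1/3$. We cut $I$ into at most three compact intervals on which $\Psi_i$ is $\theta/12$-led.

If the leading coordinate belongs to $\Psi_i$, it leads $\Psi_i$ on all of $I$. Otherwise, it is a signed coordinate of $\psi_{i+1}$. Let $\varphi$ be the same coordinate of $\psi_i$, with the same sign. Using (3),
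$$\dot\varphi\ \ge\ \theta\|\Psi_{i+1}\|-2\eta\|\psi_0\|\ \ge\ \tfrac\theta2\|\Psi_{i+1}\|\ \ge\ \tfrac\theta4\|\dot\Psi_i\|.$$
Hence $\varphi$ is non-decreasing on $I$.

Choose $t_0\in I$ that minimises $|\varphi|$, and put $a=\|\Psi_i(t_0)\|$ and $D(t)=|\varphi(t)-\varphi(t_0)|$. Integrating the last inequality gives
$$\|\Psi_i(t)-\Psi_i(t_0)\|\le\tfrac4\theta D(t).\tag{4}$$
Either $\varphi(t_0)=0$, or $\varphi$ has constant sign on $I$. In both cases, $D(t)\le|\varphi(t)|$.

As $\varphi$ is monotone, $I_0=\{t\in I\mid D(t)\le\theta a/8\}$ is a compact interval that contains $t_0$. By (4) and (†), $\Psi_i$ is $1/3$-led on $I_0$.

Outside $I_0$, we have $a\le\frac8\theta D(t)$. So (4) yields
$$\|\Psi_i(t)\|\ \le\ a+\tfrac4\theta D(t)\ \le\ \tfrac{12}\theta|\varphi(t)|.$$
To the right of $I_0$, we have $\varphi(t)>\varphi(t_0)$ and $|\varphi(t)|\ge|\varphi(t_0)|$, which implies $\varphi(t)>0$. Likewise, $\varphi(t)<0$ to the left of $I_0$. Thus $\varphi$ leads $\Psi_i$ with constant $\theta/12$ on the right part, and $-\varphi$ does so on the left part. By continuity, the same holds on their closures. ∎
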